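# Parabolic descent for totally disconnected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an arbitrary totally disconnected locally compact group. We prove that the Hochschild homology of its Hecke algebra is a direct sum of contributions from Levi subquotients of $G$. On each summand, the character of an admissible representation is the character of a Jacquet module. We also prove that the periodic cyclic homology is carried by the elements which normalise a compact open subgroup.

**Résumé.** Soit $G$ un groupe localement compact totalement discontinu quelconque. Nous décomposons l'homologie de Hochschild de son algèbre de Hecke suivant des sous-quotients de Levi, et nous exprimons les caractères admissibles au moyen de modules de Jacquet. Nous montrons aussi que l'homologie cyclique périodique est portée par les éléments normalisant un sous-groupe ouvert compact.

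## Introduction

Let $G$ be a totally disconnected locally compact group, and let $\mathcal H(G)$ be its Hecke algebra. When $G$ is reductive over a non-archimedean local field, invariant harmonic analysis on $G$ reduces to the study of elements of Levi subgroups which are compact modulo the centre. This article establishes such a reduction, in every homological degree, with no hypothesis on $G$.

An element $g\in G$ determines two closed subgroups. The first, $P$, consists of the $x$ for which $(g^nxg^{-n})_{n\geq0}$ is relatively compact. The second, $N$, is the closure of the set of $x$ for which this sequence tends to $1$. We call $\nu=(P,N)$ a *parabolic pair*. Let $Q$ be its normaliser, put $M=Q/N$, and let $M_\nu$ be the image in $M$ of the set of elements which determine $\nu$. Our main result is the following (cf. Theorem 6.3).

**Theorem.** *Let $G$ be a totally disconnected locally compact group.*

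1. *There is an isomorphism*
$$HH_*(\mathcal H(G))\simeq\bigoplus_\nu HH_*(\mathcal H(M))_{M_\nu},$$
*where $\nu$ runs over the conjugacy classes of parabolic pairs and the subscript denotes the summand supported on $M_\nu$. Each element of $M_\nu$ normalises arbitrarily small compact open subgroups of $M$.*
2. *If $V$ is an admissible representation of $G$, then $V_N$ is an admissible representation of $M$. On the summand of $HH_0$ indexed by $\nu$, the character of $V$ is the character of $V_N$.*
3. *The elements which normalise no compact open subgroup of $G$ contribute nothing to the periodic cyclic homology of $\mathcal H(G)$.*

These questions have been studied mainly for two classes of groups. For discrete groups, Burghelea [6] decomposed Hochschild and cyclic homology along conjugacy classes. For reductive $p$-adic groups, Deligne [12] attached a parabolic subgroup to each element, and Casselman [8] proved the character formula. The decomposition of $HH_0$ appears there in Clozel's integration formula [10] and in He's Newton decomposition [15]. The higher Hochschild groups were studied by Nistor [19] and Solleveld [21].

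For general $G$, Blanc and Brylinski [3] identified Hochschild homology with the homology of the conjugation action. Higson and Nistor [16] and Schneider [20] proved that non-compact elements disappear from periodic cyclic homology in the presence of a proper action on an affine building; see [22] for a recent account. To our knowledge, none of the three assertions above was available for arbitrary groups.

Our proof has four steps.

(i) We use the sequence of conjugates of a compact open subgroup by the powers of $g$ in place of a geodesic in a building. Willis's theory [23, 1] and a lemma of Caprace, Reid and Willis [7] show that the elements defining a given class of parabolic pairs form an open set, fibred over $G/Q$.

(ii) We show that each coset of $N$ in the fibre is a single $N$-conjugacy class. Two changes of group in homology then give assertion 1.

(iii) We compute this isomorphism on a spanning family of $HH_0$. On that family, the classical argument of Jacquet and Casselman gives assertion 2.

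(iv) From the modular characters of $G$ and $Q$ we build a cocycle. It exhibits part of the cyclic complex as a retract of the weight one part of the complex of a graded algebra. A theorem of Goodwillie [14] then gives assertion 3.

One difference from the reductive case deserves mention. Contraction groups need not be closed, and an element need not have arbitrarily small tidy subgroups. We must therefore work with subgroups which are only tidy above. Proposition 2.4 shows that the difference disappears modulo $N$.

We leave two problems aside. The first is to decide when the non-compact elements which do normalise a compact open subgroup contribute to periodic cyclic homology. They can contribute, already for discrete groups [13], and we give only sufficient conditions for vanishing (Corollaries 5.4 and 5.5). The second is to determine the groups $M$ explicitly, which we do only for certain groups acting on trees.

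## Notations and conventions

All groups denoted $G$, $Q$ or $M$ are totally disconnected and locally compact. We assume neither unimodularity nor countability. Representations are smooth and complex, and $E_G$ denotes the coinvariants of a representation $E$.

We fix a left Haar measure $\mu_G$ and put $\delta_G(g)=\mu_G(K)/\mu_G(gKg^{-1})$, where $K$ is any compact open subgroup.

For $X$ open in $G$, we write $\mathcal H(X)$ for the space of measures $f\mu_G$ with $f\in C_c^\infty(X)$. If $X$ is invariant, that is, stable under conjugation, then $G$ acts on $\mathcal H(X)$ by direct image, and $\mathcal H(X)\simeq C_c^\infty(X)\otimes\delta_G$.

The Haar probability measure of a compact subgroup $K$ is $e_K$. Elements of $G$ are identified with Dirac measures.

An element is *compact* if it lies in a compact subgroup, and *uniscalar* if it normalises a compact open subgroup. These elements form the sets $G_{\rm c}\subset G_{\rm u}$.

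## 1. Preliminaries

In this section we collect what we need about tidy subgroups and homology.

**1.1.** Let $g\in G$, and write $\alpha(x)=gxg^{-1}$. We define two subgroups:
$$P_g=\{x\mid (\alpha^n(x))_{n\geq0}\text{ is relatively compact}\},\qquad \operatorname{con}(g)=\{x\mid \alpha^n(x)\to1\}.$$
The second is normal in the first. For a compact open subgroup $U$, put
$$U_+=\bigcap_{n\geq0}\alpha^n(U),\qquad U_-=\bigcap_{n\geq0}\alpha^{-n}(U),\qquad U_0=U_+\cap U_-.$$
Then $U_-\subset P_g$. The sequences $\alpha^n(U_-)$ and $\alpha^{-n}(U_+)$ decrease, and both have intersection $U_0$.

**Definition 1.1.** The subgroup $U$ is *tidy above* for $g$ if $U=U_+U_-$. It is *tidy* if, in addition, $\bigcup_{n\geq0}\alpha^n(U_+)$ and $\bigcup_{n\geq0}\alpha^{-n}(U_-)$ are closed.

**Theorem 1.2** (Willis [23]).

(i) *For every compact open subgroup $K$, there is $n\geq1$ such that $\bigcap_{i=0}^{n-1}\alpha^i(K)$ is tidy above for $g$.*

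(ii) *There is a subgroup $W$ tidy for $g$, and any such subgroup satisfies $W\cap P_g=W_-$. In particular, $P_g$ is closed.*

**Theorem 1.3** (Baumgartner–Willis [1, Theorem 3.8]; Jaworski [17] for non-metrisable groups). *Let $H$ be a closed subgroup normalised by $g$. If $\alpha^n(x)H$ tends to $H$ in $G/H$, then $x\in\operatorname{con}(g)H$.*

Taking $H=U_0$ gives, for every compact open subgroup $U$,
$$U_-\subset\operatorname{con}(g)\,U_0.\tag{1.1}$$

**1.2.** The next lemma provides our test measures.

**Lemma 1.4.** *Every coset $xK$ of a compact open subgroup is a finite disjoint union of cosets $gU$, where in each case $U$ is tidy above for $g$.*

*Proof.* For $n\geq1$, say that $g$ and $h$ are $n$-equivalent if $g^iK=h^iK$ for $1\leq i\leq n$. The class of $g$ is
$$g\cdot\bigcap_{i=0}^{n-1}g^iKg^{-i}.$$
These partitions refine one another, so any two classes are nested or disjoint. By Theorem 1.2(i), each $g\in xK$ has a class $gU\subset xK$ with $U$ tidy above for $g$. Extract a finite subcover and keep its maximal members. ∎

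**1.3.** We write $H_*(G,-)$ for the left derived functors of $E\mapsto E_G$. They can be computed with resolutions by sums of the projective representations $\mathbb C[G/K]$, with $K$ compact open.

Let $Q$ be a closed subgroup of $G$. For a representation $E$ of $Q$, put
$$\iota(E)=\text{c-Ind}_Q^G(E\otimes\delta_G\delta_Q^{-1}).$$
We realise it on functions satisfying $\varphi(xq)=q^{-1}\varphi(x)$, for the twisted action of $Q$. The following is Shapiro's lemma.

**Lemma 1.5.** *There is an isomorphism $H_*(G,\iota(E))\simeq H_*(Q,E)$. If $\varphi\in\iota(E)$ is fixed by a compact open subgroup $U$ and supported in $UQ$, its class in degree $0$ is sent to that of*
$$\mu_G(U)\,\mu_Q(U\cap Q)^{-1}\varphi(1).$$

*Proof.* In degree $0$ this is Frobenius reciprocity [2, 2.29], the map being integration over $G/Q$.

The functor $\iota$ is exact and commutes with sums. For $K$ compact open in $Q$, it sends $\mathbb C[Q/K]$ to $C_c^\infty(G/K)$. This is the directed union of the $\mathbb C[G/K']$, with $K'\supset K$ compact open in $G$, so it has no higher homology. The result in all degrees follows. ∎

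**Lemma 1.6.** *Let $N$ be a closed normal subgroup of $Q$ which is an increasing union of compact subgroups. Then $H_*(Q,E)\simeq H_*(Q/N,E_N)$.*

*Proof.* The functor $E\mapsto E_N$ is exact, and it sends $\mathbb C[Q/K]$ to the projective representation $\mathbb C[Q/KN]$ of $Q/N$. ∎

**1.4.** The Hochschild complex of $\mathcal H(G)$ has terms
$$C_n=\mathcal H(G)^{\otimes(n+1)}=\mathcal H(G^{n+1}).$$
Its faces are the direct images under multiplication of two cyclically adjacent coordinates.

Let $X\subset G$ be open, closed and invariant. The measures supported where $g_0\cdots g_n\in X$ form a direct summand $C_*(X)$, stable under the faces and the cyclic permutation. We write $HH_*(G)_X$, $HC_*(G)_X$ and $HP_*(G)_X$ for its Hochschild, cyclic and periodic cyclic homology. We omit the subscript when $X=G$.

**Proposition 1.7** (Blanc–Brylinski [3]). *One has $HH_*(G)_X\simeq H_*(G,\mathcal H(X))$, the isomorphism in degree $0$ being induced by the identity of $\mathcal H(X)$.*

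Indeed, replacing the coordinate $g_0$ by $g_1\cdots g_ng_0$ turns $C_*(X)$ into the bar complex of the conjugation action.

## 2. Parabolic pairs

In this section we partition $G$ into open invariant subsets and describe each of them as a fibre bundle.

**2.1.** Let $N_g$ be the closure of $\operatorname{con}(g)$. It is a closed normal subgroup of $P_g$.

**Definition 2.1.** A *parabolic pair* of $G$ is a pair of the form $(P_g,N_g)$ with $g\in G$.

We fix a parabolic pair $\nu=(P,N)$. Let $Q$ be the intersection of the normalisers of $P$ and $N$. It is closed and contains $P$. Put
$$M=Q/N,\qquad \Sigma=\{g\in G\mid (P_g,N_g)=\nu\},\qquad G_\nu=\bigcup_{x\in G}x\Sigma x^{-1}.$$
The set $\Sigma$ is contained in $P$ and is stable under conjugation by $Q$. A bar denotes the image in $M$, and $M_\nu=\bar\Sigma$.

**2.2.** The following lemma is due to Caprace, Reid and Willis [7, §4]. We include a proof.

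**Lemma 2.2.** *Let $U$ be tidy above for $g$, and let $h\in UgU$. There is $t\in U$ such that $P_h=tP_gt^{-1}$ and $N_h=tN_gt^{-1}$. If $h\in gU_-$, one can take $t=1$.*

*Proof.* Write $h=ugu'$. Let $T_n$ be the compact set of $t\in U$ such that $h^it\in Ug^i$ for $0\leq i\leq n$. We show by induction that $T_n$ is non-empty, starting from $T_0=U$.

Let $t\in T_n$. Write $h^nt=vg^n$ and $u'v=v_-v_+$, with $v_\pm\in U_\pm$. Then
$$h^{n+1}t=u\,\alpha(v_-)\,g^{n+1}\alpha^{-n}(v_+).$$
Since $\alpha^{i-n}(v_+)\in U$ for $i\leq n$, the element $t\,\alpha^{-n}(v_+)^{-1}$ lies in $T_{n+1}$.

Now choose $t$ in all the $T_n$, and write $h^nt=u_ng^n$ with $u_n\in U$. For $x\in G$ we get
$$h^nxh^{-n}=u_n\,\alpha^n(t^{-1}xt)\,u_n^{-1}.$$
As $U$ is compact, the first assertion follows.

If $h=gv$ with $v\in U_-$, then $h^n=\alpha(v)\cdots\alpha^n(v)g^n\in Ug^n$. So $t=1$ works. ∎

**Proposition 2.3.** *The set $G_\nu$ is open and closed in $G$, and $\Sigma$ is closed. The map $c(x,h)=xhx^{-1}$ induces a homeomorphism $G\times_Q\Sigma\to G_\nu$.*

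*Proof.* Let $g\in\Sigma$, and let $U$ be tidy above for $g$. By Lemma 2.2,
$$c\big(U\times(\Sigma\cap UgU)\big)=UgU.\tag{2.1}$$
Since $U$ can be taken arbitrarily small, the map $c:G\times\Sigma\to G$ is open. Its fibres are the $Q$-orbits, which gives the homeomorphism.

The sets $G_\nu$, for $\nu$ taken up to conjugacy, are thus open and partition $G$. So they are closed. Finally, $\Sigma$ is a fibre of the continuous map $G_\nu\to G/Q$. ∎

**2.3.** We now describe $Q$ and $M$ near the identity.

**Proposition 2.4.** *Let $g\in\Sigma$, and let $U$ be tidy above for $g$.*

(i) *One has $U\cap Q=U\cap P$.*

(ii) *The groups $U\cap Q$, $U_-$ and $U_0$ have the same image $U_M$ in $M$. It is a compact open subgroup normalised by $\bar g$.*

*Proof.* Put $A=U_+\cap P$. This group is compact and contains $U_0$. It satisfies $\alpha^{-1}(A)\subset A$ and $U\cap P=AU_-$.

(i) Since $U\cap Q=(U_+\cap Q)U_-$, it is enough to consider $u\in U_+\cap Q$. The element
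$$u^{-1}\alpha^{-1}(u)=(u^{-1}g^{-1}u)g$$
lies in $U_+$ and in $P$. Hence $u\in\alpha^{-1}(u)A$. Iterating gives $u\in\alpha^{-n}(U_+)A$ for all $n$. By compactness, $u\in U_0A=A$.

(ii) By (1.1), $\bar U_-=\bar U_0$. It remains to prove that $\bar A=\bar U_0$.

We first show that $\bar g$ normalises arbitrarily small compact open subgroups of $M$. Let $W$ be tidy for $g$. By (i) and Theorem 1.2(ii), $W\cap Q=W_-$. So $C=\bar W_-=\bar W_0$ is compact open in $M$, and $\alpha(C)=C$.

Theorem 1.3, with $H=N$, shows that the contraction group of $\bar g$ in $M$ is trivial. Let $L\subset C$ be a compact open subgroup tidy above for $\bar g$. Formula (1.1), applied in $M$, gives $L_-=L_0$. Hence $L=L_+$ and $\alpha(L)\supset L$. These two groups have the same index in $C$, so they are equal. By Theorem 1.2(i), such groups $L$ form a basis of neighbourhoods of $1$.

For each such $L$, the map $\alpha^{-1}$ sends the finite set $\bar AL/L$ injectively into itself. Thus $\alpha^{-1}(\bar A)L=\bar AL$. Letting $L$ shrink gives $\alpha^{-1}(\bar A)=\bar A$.

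Each of the decreasing compact groups $\alpha^{-n}(A)$ therefore maps onto $\bar A$. So does their intersection, which is $U_0$. ∎

**2.4.** The last ingredient is an analogue of Lang's theorem.

**Proposition 2.5.** *Let $g\in\Sigma$. The group $N$ is the union of an increasing sequence of compact subgroups $C_k$, open in $N$, such that $C_kg$ is a single orbit under conjugation by $C_k$.*

*Proof.* Let $W$ be tidy for $g$. Since $N\subset P$, we may put
$$C_k=N\cap\alpha^{-k}(W)=N\cap\alpha^{-k}(W_-).$$
These groups are compact, open in $N$ and increasing, and $\alpha(C_k)\subset C_k$. The union of the $\alpha^{-k}(W_-)$ is closed and contains $\operatorname{con}(g)$, so the $C_k$ exhaust $N$.

We have $xgx^{-1}=x\alpha(x)^{-1}g$. So we must show that $x\mapsto x\alpha(x)^{-1}$ maps $C_k$ onto itself.

Let $y\in C_k\cap\operatorname{con}(g)$. The product $x=y\,\alpha(y)\,\alpha^2(y)\cdots$ converges in the profinite group $C_k$, because its factors tend to $1$. It satisfies $x=y\,\alpha(x)$. The image of our map is thus compact and contains the dense subset $C_k\cap\operatorname{con}(g)$. ∎

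**Corollary 2.6.** *The set $\Sigma$ is a union of cosets of $N$. If $U$ is tidy above for $g\in\Sigma$, then $g(U\cap Q)\subset\Sigma$. In particular, $\Sigma$ is open in $Q$, and $M_\nu$ is open, closed and invariant in $M$.*

*Proof.* The first assertion follows from Proposition 2.5. By Proposition 2.4, $g(U\cap Q)\subset gU_-N$, and $gU_-\subset\Sigma$ by Lemma 2.2. The rest follows because $\Sigma$ is closed. ∎

## 3. The descent isomorphism

We keep the pair $\nu$. In this section we compute the summand of Hochschild homology supported on $G_\nu$.

**3.1.** We begin with the passage from $Q$ to $M$.

**Lemma 3.1.** *Direct image of measures induces an isomorphism $\mathcal H(\Sigma)_N\to\mathcal H(M_\nu)$ of representations of $M$.*

*Proof.* Direct image is $Q$-equivariant. On functions it is integration along the cosets of $N$, so it is surjective by Corollary 2.6. Since $\delta_Q$ is trivial on $N$, we may argue with functions.

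Let $f\in C_c^\infty(\Sigma)$ have integral zero on every coset of $N$. Fix $g\in\Sigma$, and choose $C_k$ as in Proposition 2.5 so that $f|_{Ng}$ is supported in $C_kg$. Let $f'$ be the average of the conjugates of $f$ under $C_k$.

The restriction $f'|_{Ng}$ is supported in $C_kg$ and constant there. Its integral is zero, because $N$ is unimodular. So it vanishes. As $f'$ has compact support, it vanishes above a neighbourhood of $\bar g$.

Partition the image in $M$ of the support of $f$ into finitely many compact open sets, each contained in such a neighbourhood. Their inverse images are stable under conjugation by $N$. This writes $f$ as a finite sum of functions, each killed by averaging over a compact subgroup of $N$. Hence $f$ is zero in the coinvariants. ∎

**3.2.** We come to the main result of this section.

**Theorem 3.2.** *There is an isomorphism*
$$r_\nu:HH_*(G)_{G_\nu}\longrightarrow HH_*(M)_{M_\nu}.$$
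*If $g\in\Sigma$ and $U$ is tidy above for $g$, then in degree $0$*
$$r_\nu(e_U\,g\,e_U)=\bar g\,e_{U_M}.\tag{3.1}$$
*The classes of these measures $e_Uge_U$ span $HH_0(G)_{G_\nu}$.*

*Proof.* The proof has three steps.

(i) To $f\mu_G\in\mathcal H(G_\nu)$ attach the function $\varphi:G\to\mathcal H(\Sigma)$ given by
$$\varphi(x)=\delta_G(x)^{-1}f(xhx^{-1})\,d\mu_Q(h).$$
By Proposition 2.3, this defines a $G$-isomorphism
$$\mathcal H(G_\nu)\simeq\text{c-Ind}_Q^G\big(C_c^\infty(\Sigma)\otimes\delta_G\big)=\iota(\mathcal H(\Sigma)).$$
Lemmas 1.5, 1.6 and 3.1 now give
$$H_*(G,\mathcal H(G_\nu))\simeq H_*(Q,\mathcal H(\Sigma))\simeq H_*(M,\mathcal H(M_\nu)).$$
Together with Proposition 1.7, this defines $r_\nu$.

(ii) Since $U=U_-U_+$ and $\alpha^{-1}(U_+)\subset U$, we can write
$$UgU=\bigsqcup_{i=1}^d u_igU,\qquad u_i\in U_-.$$
Intersect with $Q$. Each resulting coset $u_ig(U\cap Q)$ is the conjugate of $g(U\cap Q)$ by $u_i$, so it lies in $\Sigma$ by Corollary 2.6. Hence
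$$UgU\cap\Sigma=\bigsqcup_{i=1}^d u_ig(U\cap Q).$$

The measure $e_Uge_U$ has density $1/(d\,\mu_G(U))$ on $UgU$. The corresponding function $\varphi$ is fixed by $U$, and it is supported in $UQ$ by (2.1). By Lemma 1.5, its image in $\mathcal H(\Sigma)_Q$ is the class of
$$\frac1d\sum_{i=1}^d u_i\,g\,e_{U\cap Q}.$$
By Proposition 2.4(ii), each $u_ig\,e_{U\cap Q}$ has direct image $\bar g\,e_{U_M}$. This proves (3.1).

(iii) By Lemma 1.4, $\mathcal H(G_\nu)$ is spanned by measures $ge_U$, with $g\in G_\nu$ and $U$ tidy above for $g$. After conjugation we may assume $g\in\Sigma$. The average of the $U$-conjugates of $ge_U$ is $e_Uge_U$, so the two measures have the same class. ∎

## 4. Jacquet modules

Let $V$ be an admissible representation of $G$. Its character $\Theta_V$ is a linear form on $HH_0(G)$. In this section we identify its restriction to $HH_0(G)_{G_\nu}$. Given Proposition 2.4, the argument is that of Jacquet and Casselman [8].

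**4.1.** Let $j:V\to V_N$ be the projection. Fix $g\in\Sigma$ and a subgroup $U$ tidy above for $g$. Let $T$ be the operator defined by $e_Uge_U$ on $V^U$.

**Proposition 4.1.**

(i) *The map $j:V^U\to(V_N)^{U_M}$ is surjective, and $j\circ T=\bar g\circ j$.*

(ii) *The operator $T$ is nilpotent on the kernel of this map.*

*Proof.* We have $e_U=e_{U_-}e_{U_+}$. For $v\in V^U$, the vector $gv$ is fixed by $U_+$, so $Tv=e_{U_-}gv$. Since $\alpha(U_-)\subset U_-$, induction gives
$$T^nv=e_{U_-}g^nv,\qquad n\geq0.\tag{4.1}$$
By Proposition 2.4(ii), $j(Tv)=e_{U_M}\bar g\,j(v)=\bar g\,j(v)$.

Let $w\in(V_N)^{U_M}$, and lift it to $v\in V^{U_0}$. For large $n$, the group $\alpha^{-n}(U_+)$ fixes $v$. Then $e_Ug^nv=e_{U_-}g^nv$, and this vector of $V^U$ has image $\bar g^nw$.

Every finite-dimensional subspace of $(V_N)^{U_M}$ is thus carried into $j(V^U)$ by a power of $\bar g$. Hence $\dim(V_N)^{U_M}\leq\dim j(V^U)<\infty$, which proves (i).

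Suppose now that $v\in V^U$ and $j(v)=0$. Since $V$ is smooth and $\operatorname{con}(g)$ is dense in $N$, we can write $v=\sum_i(x_i-1)v_i$ with $x_i\in\operatorname{con}(g)$. For large $n$, all the $\alpha^n(x_i)$ lie in $U_-$. Then $T^nv=0$ by (4.1). ∎

**4.2.** We deduce the character formula.

**Theorem 4.2.** *The representation $V_N$ of $M$ is admissible, and $\Theta_V=\Theta_{V_N}\circ r_\nu$ on $HH_0(G)_{G_\nu}$.*

*Proof.* The groups $U_M$ are arbitrarily small, so admissibility follows from Proposition 4.1(i). The two parts of that proposition give
$$\Theta_V(e_Uge_U)=\operatorname{tr}\big(\bar g\mid(V_N)^{U_M}\big)=\Theta_{V_N}(\bar g\,e_{U_M}).$$
We conclude by Theorem 3.2. ∎

## 5. Cyclic homology

In this section we study Connes's periodicity operator $S:HC_n\to HC_{n-2}$.

**5.1.** Let $X\subset G$ be open, closed and invariant.

**Definition 5.1.** A *translation cocycle* on $X$ is a locally constant function $\beta:X\times G\to\mathbb R$ such that
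$$\beta(\gamma,xy)=\beta(\gamma,x)+\beta(x^{-1}\gamma x,y),\qquad\beta(\gamma,\gamma)=1.$$

We use the following theorem of Goodwillie ([14]; see [18, Theorem 4.1.10]). If $D$ is a derivation of a complex algebra, then the operator
$$L_D(a_0\otimes\cdots\otimes a_n)=\sum_i a_0\otimes\cdots\otimes Da_i\otimes\cdots\otimes a_n$$
satisfies $L_D\circ S=0$ on cyclic homology. The non-unital case follows by adjoining a unit.

**Proposition 5.2.** *If $X$ carries a translation cocycle, then $S=0$ on $HC_*(G)_X$, and $HP_*(G)_X=0$.*

*Proof.* For $(g_0,\ldots,g_n)$ with product in $X$, put
$$\gamma_i=g_i\cdots g_ng_0\cdots g_{i-1},\qquad b_i=\beta(\gamma_i,g_i).$$
The functions $b_i$ are locally constant and are permuted cyclically with the coordinates. We have $\gamma_{i+1}=g_i^{-1}\gamma_ig_i$, with indices taken modulo $n+1$. So multiplying two adjacent coordinates adds the corresponding $b_i$, and
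$$b_0+\cdots+b_n=\beta(\gamma_0,\gamma_0)=1.$$

Let $\mathbb C[\mathbb R]$ be the group algebra of the discrete group $\mathbb R$, and put $B=\mathcal H(G)\otimes\mathbb C[\mathbb R]$. For $m\in C_n(X)$ and $\mathbf t\in\mathbb R^{n+1}$, let $m_{\mathbf t}$ be the restriction of $m$ to the set where $(b_0,\ldots,b_n)=\mathbf t$. Define
$$\Phi(m)=\sum_{\mathbf t}m_{\mathbf t}\otimes[t_0]\otimes\cdots\otimes[t_n]\in B^{\otimes(n+1)}.$$
The sum is finite. By the properties of the $b_i$, the map $\Phi$ commutes with the faces and the cyclic permutation, and hence with $S$.

Its composite with the map induced by the augmentation of $\mathbb C[\mathbb R]$ is the inclusion of the summand $C_*(X)$. So $\Phi$ is injective on cyclic homology.

The formula $D(a\otimes[t])=t\,a\otimes[t]$ defines a derivation of $B$. Since the $b_i$ have sum $1$, we have $L_D\Phi=\Phi$. On cyclic homology, therefore,
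$$\Phi S=L_D\Phi S=L_DS\Phi=0.$$
Thus $S=0$. Both $\varprojlim$ and $\varprojlim^1$ of the towers defined by $S$ then vanish, and so does $HP_*(G)_X$. ∎

**5.2.** The parabolic pairs provide such a cocycle.

**Theorem 5.3.** *The set $G\setminus G_{\rm u}$ is open and closed, and it carries a translation cocycle. Consequently $S$ vanishes on $HC_*(G)_{G\setminus G_{\rm u}}$, and*
$$HP_*(G)=HP_*(G)_{G_{\rm u}}.$$

*Proof.* It is enough to work on each $G_\nu$. Consider the locally constant homomorphism
$$\chi=\log(\delta_Q^2\,\delta_G^{-1}):Q\to\mathbb R.$$

Let $g\in\Sigma$, and let $W$ be tidy for $g$. Since $W\cap Q=W_-$ and $W=W_-W_+$, we have
$$\delta_Q(g)=[W_-:\alpha(W_-)]=[W:W\cap\alpha(W)].$$
It follows that
$$\chi(g)=\log[W:W\cap\alpha(W)]+\log[\alpha(W):W\cap\alpha(W)].$$
If $\chi(g)=0$, then $g$ normalises $W$. Conversely, if $g$ is uniscalar, then $\delta_G(g)=\delta_Q(g)=1$. So $\Sigma\cap G_{\rm u}=\Sigma\cap\ker\chi$. By Proposition 2.3, $G_\nu\setminus G_{\rm u}$ is open and closed.

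Choose a compact open subgroup $K$ and representatives $y_i$ for $K\backslash G/Q$. Put $\lambda(ky_iq)=\chi(q)$. This is well defined, because $\chi$ vanishes on compact subgroups. The function $\lambda$ is locally constant and satisfies $\lambda(yq)=\lambda(y)+\chi(q)$.

For $\gamma=yhy^{-1}$, with $h\in\Sigma$ and $\chi(h)\neq0$, put
$$\beta(\gamma,x)=\frac{\lambda(y)-\lambda(x^{-1}y)}{\chi(h)}.$$
This is unchanged when $(y,h)$ is replaced by $(yq,q^{-1}hq)$. By Proposition 2.3, it is a well-defined locally constant function. The cocycle identity follows by telescoping. Finally $\gamma^{-1}y=yh^{-1}$, so $\beta(\gamma,\gamma)=1$. ∎

**Corollary 5.4.** *Suppose that, for every compact open subgroup $K$, the quotient by $K$ of its normaliser is a torsion group. Then $HP_*(G)=HP_*(G)_{G_{\rm c}}$.*

*Proof.* Under this hypothesis $G_{\rm u}=G_{\rm c}$. ∎

This applies to every group with the double coset property of Castellano, Chinello and Weigel [9], since those quotients are then finite. No action on a space is required.

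**5.3.** Proposition 5.2 also extends the theorem of [16, 20] beyond affine buildings.

**Corollary 5.5.** *Let $G$ act by semisimple isometries on a complete CAT(0) space. Suppose that point stabilisers are compact and that pointwise fixers of balls are open. Then $HP_*(G)=HP_*(G)_{G_{\rm c}}$.*

*Proof.* The compact elements are those with a fixed point, and they form an open set. Any other element $\gamma$ has translation length $\ell>0$. Its set of minimal displacement is closed and convex, and splits as $Y\times\mathbb R$, with $\gamma$ acting by $(y,t)\mapsto(y,t+\ell)$ [5, II.6.8].

Let $t_\gamma(z)$ be the real coordinate of the projection of a point $z$ onto this set. It is defined up to an additive constant. Fix a point $o$ and put
$$\beta(\gamma,x)=\big(t_\gamma(xo)-t_\gamma(o)\big)/\ell.$$
The two identities of Definition 5.1 follow from equivariance of the projection.

It remains to check local constancy. Let $p$ and $p'$ be the projections of $o$ and $xo$. Then
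$$d(\gamma p,p')^2=d(p,p')^2+\ell^2\big(1-2\beta(\gamma,x)\big).$$
Suppose that $\gamma'$ agrees with $\gamma$ on an open ball containing $p$ and $p'$. Displacement functions are convex, so $\gamma'$ has the same translation length as $\gamma$, and the same set of minimal displacement inside that ball. By convexity of distance, $p$ and $p'$ are also the projections for $\gamma'$.

So $\gamma'$ is non-compact, and the displayed formula gives $\beta(\gamma',x)=\beta(\gamma,x)$. As the stabiliser of $o$ is open, $\beta$ is locally constant. Proposition 5.2 now applies to $G\setminus G_{\rm c}$. ∎

By [4], the hypotheses hold for continuous proper actions by cellular isometries on locally finite CAT(0) complexes with finitely many shapes of cells. By [11], this covers complete Kac–Moody groups over finite fields.

## 6. Uniscalar elements

By Proposition 2.4, the elements of $M_\nu$ are uniscalar in $M$. In this section we express the contribution of such elements in terms of groups which are discrete modulo a compact normal subgroup.

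**6.1.** For a chain $\sigma=(K_0\subsetneq\cdots\subsetneq K_p)$ of compact open subgroups of $G$, let $G_\sigma$ be the intersection of their normalisers. It contains $K_0$ as an open normal subgroup.

**Proposition 6.1.** *Let $X\subset G_{\rm u}$ be open, closed and invariant. There is a spectral sequence*
$$E^1_{p,q}=\bigoplus_\sigma HH_q(G_\sigma)_{X\cap G_\sigma}\ \Longrightarrow\ HH_{p+q}(G)_X,$$
*where $\sigma$ runs over the conjugacy classes of chains of length $p$.*

*Proof.* Consider the complex whose term of degree $p$ is the sum of the $\mathcal H(X\cap G_\sigma)$ over all chains of length $p$. Give it the simplicial differential, and augment it by $\mathcal H(X)$.

It consists of non-degenerate $C_c^\infty(X)$-modules, so exactness can be checked on stalks. The stalk at $g$ is the augmented chain complex of the poset of compact open subgroups normalised by $g$. This poset is non-empty and closed under finite intersections, hence contractible.

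We thus have a resolution of $\mathcal H(X)$ by sums of representations induced from the open subgroups $G_\sigma$. Apply Lemma 1.5 and Proposition 1.7 to its hyperhomology spectral sequence. ∎

**6.2.** Here is a case where the descent is explicit.

**Example 6.2.** Let $G$ be a closed group of automorphisms of a locally finite tree with at least three ends. Suppose that $G$ is $2$-transitive on the ends and contains a hyperbolic element $g$, with repelling end $\xi$.

Then $P_g$ is the stabiliser of $\xi$. An element lies in $\operatorname{con}(g)$ if and only if, for each $R$, it fixes the $R$-neighbourhood of some ray towards $\xi$. So the hyperbolic elements form a single set $G_\nu$. We have $Q=P$, because $P$ fixes no other end.

The elliptic elements of $P$ form the group $\bigcup_k\alpha^{-k}(K_-)$, where $K$ is the stabiliser of a vertex on the axis of $g$. By (1.1), its image $M^0$ in $M$ is compact. Hence $M=M^0\rtimes\mathbb Z$, and $M_\nu$ is the part of positive degree.

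By Proposition 2.4, the $\mathbb Z$-orbits of irreducible representations of $M^0$ are finite. Each orbit contributes to $\mathcal H(M)$ a matrix algebra over $\mathbb C[z,z^{-1}]$, where the degree of $z$ is the length of the orbit.

Theorem 3.2 now shows that $HH_q(G)_{G_\nu}$ vanishes for $q\geq2$. For $q=0$ and $q=1$, it has a basis indexed by the pairs consisting of an orbit and an integer $k\geq1$.

**6.3.** We gather the results of the article.

**Theorem 6.3.** *Let $G$ be a totally disconnected locally compact group, and let $\nu$ run over the conjugacy classes of its parabolic pairs.*

1. *The maps $r_\nu$ give an isomorphism $HH_*(G)\simeq\bigoplus_\nu HH_*(M)_{M_\nu}$. Each element of $M_\nu$ normalises arbitrarily small compact open subgroups of $M$, so Proposition 6.1 applies to each summand.*
2. *If $V$ is admissible, then each $V_N$ is admissible, and for $m\in\mathcal H(G)$,*
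$$\Theta_V(m)=\sum_\nu\Theta_{V_N}\big(r_\nu(m|_{G_\nu})\big).$$
3. *One has $HP_*(G)=HP_*(G)_{G_{\rm u}}$.*

*Proof.* The $G_\nu$ form an open partition of $G$, so a compact set meets only finitely many of them. Hence $C_*=\bigoplus_\nu C_*(G_\nu)$, and the sum in assertion 2 is finite. Assertion 1 follows from Theorem 3.2 and Proposition 2.4. Assertion 2 follows from Theorem 4.2, and assertion 3 is Theorem 5.3. ∎
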